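\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\merges}{\overset{d}{\approx}}

\title{The Breuer--Major theorem for linear processes and discretely sampled L\'evy-driven moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limiting behavior of partial sums of a nonlinear function of a Gaussian sequence is governed by the autocovariances of the sequence and the rank of the function. We show that this remains true for linear processes and sampled L\'evy-driven moving averages with four moments. If the rank is at least $m\geq 2$ and the $m$-th powers of the autocovariances are absolutely summable, the central limit theorem holds. If the rank $m$ is even and this condition fails, the sums have the same limit laws as those of the $m$-th Hermite polynomial of a Gaussian sequence. The kernel need not be causal, summable or regularly varying, and under a mild condition on the noise the function need not be continuous. Examples show that the fourth moment is needed, and that the Gaussian statement is false for rank one.
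\\ \\
\footnotesize \textit{AMS 2020 subject classifications:} 60F05; 60G10; 60G51; 62M10
\\
\textit{Keywords:} Breuer--Major theorem; L\'evy processes; Long memory; Moving averages; Power rank
\end{abstract}

\section{Introduction}\label{intro}

Suppose that a parameter of a stationary sequence $(Y_t)_{t\in\Z}$ is estimated by minimizing an objective function or by solving moment equations. At the true parameter, the score is often a centered sum
\begin{align}\label{Sn}
S_n=\sum_{t=1}^n\big(F(Y_t)-\E F(Y_0)\big),
\end{align}
possibly with $Y_t$ replaced by a vector of consecutive observations, and the estimator inherits its limit law from $S_n$. The function $F$ is quadratic for least squares, but it is discontinuous for quantiles and least absolute deviations, and singular for logarithmic moments. Limit theorems for mixing sequences accept such functions, but they do not apply to the usual long-memory models.

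For Gaussian sequences mixing is not needed. Let $\gamma$ be the autocovariance function and let $m$ be the Hermite rank of $F$. Breuer and Major \cite{BM} proved that $S_n/\sqrt n$ is asymptotically normal as soon as
\begin{align}\label{BMcond}
\sum_{t\in\Z}|\gamma(t)|^m<\infty;
\end{align}
see \cite{Arc} for vectors. When $\gamma$ is regularly varying and decays more slowly, the $m$-th Hermite polynomial dominates and the limit is in general non-Gaussian \cite{DM,Taq}.

The standard non-Gaussian models are the linear processes
\begin{align}\label{DMA}
Y_t=\sum_{s\in\Z}\varphi(t-s)\varepsilon_s,
\end{align}
where $(\varepsilon_s)_{s\in\Z}$ is i.i.d., and the sampled moving averages
\begin{align}\label{CMA}
Y_t=\int_\R\varphi(t\Delta-s)\,dL_s,
\end{align}
where $(L_s)_{s\in\R}$ is a L\'evy process and $\Delta>0$. For (\ref{DMA}) there are two lines of work. The first uses Appell polynomials. It reaches conditions of the type (\ref{BMcond}), but it is confined to polynomials and certain entire functions \cite{AT,Gir,GS,Sur82}. The second began with Ho and Hsing \cite{HH} and uses martingale decompositions. It admits non-smooth $F$, but it concerns causal kernels which are summable or regularly varying, or which obey tail conditions on $|\varphi|$; see \cite{GKS,KS,Wu}. Cancellation in $\gamma$ is invisible to such conditions.

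For (\ref{CMA}), sample autocovariances were studied in \cite{CL,Spa}. Nielsen and Pedersen \cite{NP}, whose paper is our starting point, raised the problem of asymptotic normality of scores without mixing, and treated quadratic statistics (see also \cite{BGT} for continuous observations). Smooth bounded functions were considered in \cite{BPT}. In these works, too, the hypotheses are placed on $|\varphi|$ or on its asymptotic form.

We prove that (\ref{BMcond}) itself is the right condition in both models. The following is assumed throughout, for some $q\geq4$. The noise, by which we mean $\varepsilon_0$ or $L_1$, is non-degenerate and centered, and has a finite $q$-th moment. The kernel $\varphi$ is non-zero. In (\ref{DMA}) it belongs to $\ell^2$, and in (\ref{CMA}) it belongs to $L^q$ and satisfies
\begin{align}\label{amalgam}
\sum_{|k|>N}\ \sup_{k\Delta\leq s<(k+1)\Delta}|\varphi(s)|^2<\infty\quad\text{for some }N\in\mathbb N.
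\end{align}
A measurable function $F$ is called \emph{admissible} if one of the following statements holds:
\begin{enumerate}[(i)]
\item\label{smooth} $F$ is the sum of a polynomial of degree at most $q/2$ and a smooth function which is bounded together with all its derivatives.
\item\label{rough} For some $\delta>0$,
\begin{align*}
\E|F(Y_0)|^{2+\delta}<\infty\quad\text{and}\quad\sup_{x\in\R}\,(1+|x|)^{-q/2}\int_x^{x+1}|F(y)|\,dy<\infty.
\end{align*}
Moreover, the characteristic function of the noise is $O(|y|^{-\delta})$ as $|y|\to\infty$, and the set $\{\varphi\neq0\}$ has infinite (counting or Lebesgue) measure.
\end{enumerate}
For admissible $F$ the function $F_\infty(y)=\E F(y+Y_0)$ is smooth, and we set $c_k=F_\infty^{(k)}(0)$. The \emph{rank} of $F$ is the least $k\geq1$ with $c_k\neq0$. This is the power rank of \cite{HH}, and it equals the Hermite rank when the noise is Gaussian.

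\begin{theorem}\label{main1}
Let $(Y_t)_{t\in\Z}$ be given by (\ref{DMA}) or (\ref{CMA}), and let $F$ be admissible with rank at least $m\geq2$. If (\ref{BMcond}) holds, then $\Var(S_n)/n$ has a finite limit $\eta^2$, and $S_n/\sqrt n$ converges in distribution to $N(0,\eta^2)$.
\end{theorem}

The next theorem describes what happens when (\ref{BMcond}) fails. Let $(G_t)_{t\in\Z}$ be a centered Gaussian sequence with autocovariance function $\gamma$, and let $H_k$ be the monic orthogonal polynomials of $N(0,\gamma(0))$. We write $V_n\merges V_n'$ if both sequences are tight and the difference of their characteristic functions tends to zero pointwise. Two such sequences have the same limit laws along the same subsequences.

\begin{theorem}\label{main2}
Let $(Y_t)_{t\in\Z}$ be given by (\ref{DMA}) or (\ref{CMA}), and let $F$ be admissible with rank $m\geq1$. Suppose that $m$ is even or $\gamma\geq0$, and that (\ref{BMcond}) fails. Set $b_n^2=(c_m^2/m!)\sum_{s,t=1}^n\gamma(t-s)^m$. Then $b_n^2/n\to\infty$, $\Var(S_n)/b_n^2\to1$ and
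\begin{align*}
\frac{S_n}{b_n}\merges\frac{c_m}{m!\,b_n}\sum_{t=1}^nH_m(G_t).
\end{align*}
\end{theorem}

For even rank the two theorems cover every kernel allowed by the standing assumptions. Condition (\ref{BMcond}) is then necessary and sufficient for a central limit theorem with variance $O(n)$, and in the remaining case the problem is reduced to the Gaussian one. To our knowledge, for non-smooth $F$ this is new already for causal linear processes. The case of rank one is excluded from Theorem~\ref{main1} because the statement would be false (Example~\ref{rankone}); Theorem~\ref{general1} gives the correct version.

The difficulty is that the covariance of $F(Y_0)$ and $F(Y_t)$ is no longer a function of $\gamma(t)$. Our main tool, Lemma~\ref{high}, replaces Mehler's formula. It bounds the covariance of the high-order terms in the Hoeffding decomposition by a power of $|\gamma(t)|+\varrho(t)$, where $\varrho$ is square summable \emph{for every kernel}. The remaining steps adapt known ideas. The leading multilinear terms are those of \cite{HH}. Interpolation between dependent and independent pairs goes back at least to \cite{HPS}. The replacement of the noise by Gaussian noise follows \cite{Rot,MOO}, and its combination with the fourth moment theorem follows \cite{NPR}.

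Section~\ref{prel} introduces the decomposition and the facts we need about Wiener chaos. Section~\ref{results} contains vector-valued extensions of Theorems~\ref{main1} and \ref{main2}, followed by applications and two counterexamples. The theorems are proved in Section~\ref{proofs}.

\section{Preliminaries}\label{prel}

After a change of time scale we may take $\Delta=1$. From now on $\varphi$, and hence $Y_t$, takes values in $\R^d$, while the noise remains real. For instance, shifts of a scalar kernel give a vector of $d$ consecutive observations. Then $\gamma(t)=\E[Y_0Y_t^T]$ is a matrix, $c_k=\nabla^kF_\infty(0)$ is a symmetric $k$-linear form, and $|\cdot|$ is the Euclidean norm. In (\ref{rough}) the integral is taken over $x+[0,1]^d$, and we require that $\{\theta\cdot\varphi\neq0\}$ has infinite measure for every $\theta\neq0$. Constants $C$ may depend on the model, on $F$ and on fixed integers, but not on $n$, $t$ or the interpolation parameter $u$ used below.

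To treat both models at once, set
\begin{align*}
\xi_j(k)=\varphi(k)\varepsilon_j\qquad\text{or}\qquad\xi_j(k)=\int_{j-1}^j\varphi(j+k-s)\,dL_s,
\end{align*}
respectively. The sequences $\xi_j=(\xi_j(k))_{k\in\Z}$, which we call \emph{cells}, are i.i.d.\ and centered, and $Y_t=\sum_j\xi_j(t-j)$. By Rosenthal's inequality, all partial sums of this series are bounded in $L^q(\mathbb P)$, and there is a strictly positive $\psi\in\ell^2$ such that
\begin{align}\label{envelope}
\|\xi_0(k)\|_q\leq\psi_k\quad(k\in\Z),\qquad\sup_{k\leq s<k+1}|\varphi(s)|\leq\psi_k\quad(|k|>N).
\end{align}
For given $t$ we write $\beta_j=\psi_{-j}\psi_{t-j}$ and $\tau_j=\psi_{-j}+\psi_{t-j}$, and define
\begin{align}\label{rho}
\varrho(t)=\sum_j\beta_j\tau_j+\Big(\sum_j\beta_j^2\Big)^{1/2}.
\end{align}
Then $\sum_j\beta_j\leq\|\psi\|_{\ell^2}^2$. Young's inequality, in the forms $\ell^1*\ell^2\subseteq\ell^2$ and $\ell^1*\ell^1\subseteq\ell^1$, shows that $\varrho\in\ell^2$. Also, $\sum_j\beta_j\to0$, and hence $\gamma(t)\to0$, as $|t|\to\infty$.

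Every square integrable function $V$ of the cells has an orthogonal (Hoeffding) decomposition over the finite sets $J\subset\Z$,
\begin{align*}
V=\sum_JV_J,\qquad V_J=\prod_{j\in J}(I-\E_j)\,\E[V\mid\xi_j,\ j\in J],
\end{align*}
where $\E_j$ integrates out $\xi_j$. Let $\mu$ be the product of counting measure on $\Z$ and the law of $\xi_0$. Let $\HH$ consist of the functions $v(j,x)$ in $L^2(\mu)$ which have mean zero in $x$ for every $j$. For $f\in\HH^{\otimes k}$ and $\bj=(j_1,\dots,j_k)$, we denote by $f(\bj)$ the corresponding function of $(x_1,\dots,x_k)$. We call $f$ \emph{off-diagonal} if $f(\bj)=0$ whenever two indices coincide. For symmetric off-diagonal $f$, put
\begin{align*}
U_k(f)=\sum_{\bj}f(\bj)(\xi_{j_1},\dots,\xi_{j_k}),\qquad\text{so that}\quad\E U_k(f)^2=k!\|f\|^2.
\end{align*}
We write $f^t(\bj)=f(j_1-t,\dots,j_k-t)$ and $[f]_n=\sum_{t=1}^nf^t$. Grouping the terms of $F(Y_0)$ according to $k=|J|$ gives symmetric off-diagonal functions $h_k$ such that
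\begin{align}\label{decomp}
F(Y_t)-\E F(Y_0)=\sum_{k\geq1}U_k(h_k^t),\qquad S_n=\sum_{k\geq1}U_k([h_k]_n).
\end{align}
We will compare $h_k$ with the function $p_k$ defined for all $\bj$, including the diagonals, by
\begin{align*}
p_k(\bj)(x_1,\dots,x_k)=\frac1{k!}\,c_k[x_1(-j_1),\dots,x_k(-j_k)].
\end{align*}
Note that $|\langle p_k,p_k^t\rangle|\leq C|\gamma(t)|^k$.

Let $W$ be an isonormal Gaussian process over $\HH$, with multiple integrals $I_k$. Applying $W$ to the coordinates of $(j,x)\mapsto x(t-j)$ gives a Gaussian sequence $(G_t)$ with autocovariance function $\gamma$. The variable $I_k(p_k^t)$ is the Wick polynomial in $G_t$ with leading term $c_k[G_t,\dots,G_t]/k!$; for $d=1$ it equals $c_kH_k(G_t)/k!$. For off-diagonal $f$, one obtains $I_k(f)$ from $U_k(f)$ by replacing, in every cell $j$, the variables $v(j,\xi_j)$ by the Gaussian variables $W(v(j,\cdot))$. If only some of the cells are replaced, we call the result a \emph{hybrid} of $U_k(f)$. It has the same second moment.

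We use the following form of the fourth moment theorem \cite{NuP,PT}. Let $f_{k,n}\in\HH^{\otimes k}$, $1\leq k\leq K$, be symmetric. If $k!\|f_{k,n}\|^2\to\sigma_k^2$ and the contractions satisfy $\|f_{k,n}\otimes_af_{k,n}\|\to0$ for $1\leq a<k$, then $\sum_kI_k(f_{k,n})$ converges in distribution to $N(0,\sum_k\sigma_k^2)$. The quantity $\|f\otimes_af\|^{1/2}$ is the Schatten $4$-norm of $f$, viewed as an operator from $\HH^{\otimes a}$ to $\HH^{\otimes(k-a)}$. In particular, it obeys the triangle inequality and is at most $\|f\|$.

\section{Further results and examples}\label{results}

The first result contains Theorem~\ref{main1}, and it allows a linear term of arbitrary size.

\begin{theorem}\label{general1}
Let $F:\R^d\to\R$ be admissible. Suppose that (\ref{BMcond}) holds for some $m\geq2$, and that $c_k=0$ for $2\leq k<m$. Set $s_n^2=\Var(S_n)$ and $b_n^2=\max\{n,s_n^2\}$, and let $\zeta$ be standard Gaussian. Then
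\begin{align*}
S_n/b_n\merges s_n\zeta/b_n.
\end{align*}
If also $c_1=0$, then $s_n^2/n$ has a finite limit.
\end{theorem}

For $m=2$ there is no condition on the $c_k$. Thus, if $\gamma$ is square summable, then $S_n/s_n$ is asymptotically standard Gaussian for \emph{every} admissible $F$ with $\liminf s_n^2/n>0$. The second result extends Theorem~\ref{main2} to sums in which several orders compete.

\begin{theorem}\label{general2}
Let $F:\R^d\to\R$ be admissible, let $m\geq2$, and set $S_n^G=\sum_{k=1}^{m-1}I_k([p_k]_n)$ and $b_n^2=\Var(S_n^G)$. If
\begin{align}\label{dominance}
n\sum_{|t|<n}|\gamma(t)|^m=o(b_n^2),
\end{align}
then $\Var(S_n)/b_n^2\to1$ and $S_n/b_n\merges S_n^G/b_n$.
\end{theorem}

\begin{remark}
The Gaussian theorem asks only that $F(Y_0)$ be square integrable. We do not reach this endpoint, since (\ref{rough}) requires slightly more than two moments and a bound on the growth of local averages. Also, Toeplitz forms with infinitely many non-zero weights are not of the form (\ref{Sn}) and are not considered here.
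\end{remark}

\begin{example}\label{LAD}
Let $Y_t=(X_t,\dots,X_{t-k})$, where $X$ is a scalar process of the form (\ref{DMA}) or (\ref{CMA}), and write $x=(x_0,x')\in\R\times\R^k$. The score of a least absolute deviations fit of $X_t$ on its $k$ predecessors is a sum of terms
\begin{align*}
F(x)=\operatorname{sign}(x_0-v\cdot x')\,w\cdot x',\qquad v,w\in\R^k.
\end{align*}
If the noise and the kernel are as in (\ref{rough}), then $F$ is admissible with $q=4$, and Theorem~\ref{general1} applies whenever $\gamma$ is square summable. If the noise is symmetric, then $F_\infty$ is even, so $c_1=0$ and $S_n/\sqrt n$ has a Gaussian limit. This is a non-smooth counterpart of the least squares example in \cite{NP}.
\end{example}

\begin{example}\label{fractional}
Let $\varphi(s)=s_+^\kappa-(s-1)_+^\kappa$ with $\kappa\in(0,1/2)$, so that (\ref{CMA}) is a fractional L\'evy noise. Then (\ref{amalgam}) holds, $\gamma\geq0$ and $\gamma(t)\sim ct^{2\kappa-1}$. Let $L$ have a Gaussian component, or be a centered gamma, variance gamma or normal inverse Gaussian process. Then all bounded measurable functions, the powers $|x|^a$ with $0<a<q/2$, and $\log|x|$ are admissible. Suppose that $F$ has rank $m\geq2$. Theorems~\ref{main1} and \ref{main2}, together with \cite{BM,DM,Taq}, give three regimes:
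\begin{itemize}
\item if $m(1-2\kappa)>1$, then $S_n/\sqrt n$ has a Gaussian limit;
\item if $m(1-2\kappa)=1$, then $S_n/\sqrt{n\log n}$ has a Gaussian limit;
\item if $m(1-2\kappa)<1$, then $S_n/n^{1-m(1/2-\kappa)}$ converges to a multiple of a Hermite variable of order $m$.
\end{itemize}
\end{example}

\begin{example}\label{signs}
Take any kernel satisfying the standing assumptions, and multiply it on the intervals $[k,k+1)$ by independent symmetric signs $\sigma_k$. For $t\neq0$ the products $\sigma_k\sigma_{k+t}$, $k\in\Z$, are orthonormal. Hence the average of $|\gamma(t)|^2$ over the signs is at most $C\sum_k\psi_k^2\psi_{k+t}^2$, which is summable in $t$. So $\gamma\in\ell^2$ for almost every choice of signs, and Theorem~\ref{general1} applies to all admissible functions. This is true however slowly the kernel decays. For $|\varphi(k)|=k^{-1/2}/\log k$, $k\geq2$, the sequence $\sum_k|\varphi(k)\varphi(k+t)|$ belongs to no $\ell^m$ with $m<\infty$, so the result cannot be obtained by applying (\ref{BMcond}) to $|\varphi|$.
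\end{example}

The last two examples concern the hypotheses of Theorem~\ref{main1}. In both of them $Y$ is given by (\ref{DMA}) with $\E\varepsilon_0^2=1$.

\begin{example}\label{rankone}
Denote the third and fourth cumulants of $\varepsilon_0$ by $\kappa_3$ and $\kappa_4$, and suppose that $\kappa_3\neq0$. Choose $\pi=\omega_0>\omega_1>\cdots$ with $\omega_{i+1}/\omega_i\to0$. Let $\varphi$ be the Fourier coefficients of the function $A$ which equals $(-1)^i$ on $\omega_{i+1}<|\omega|\leq\omega_i$. Since $A^2=1$, the sequence $Y$ is uncorrelated, and (\ref{BMcond}) holds with $m=1$. For $F(x)=x+x^2$, a computation with cumulants gives
\begin{align*}
\frac{\Var(S_n)}n=3+\kappa_4+2\kappa_3\int_{-\pi}^\pi K_n(\omega)A(\omega)B(\omega)\,d\omega+o(1).
\end{align*}
Here $K_n$ is the Fej\'er kernel with total mass one, and $B(\omega)=\sum_k\varphi(k)^2e^{ik\omega}$ is continuous with $B(0)=1$. Along $n_i\sim(\omega_i\omega_{i+1})^{-1/2}$ the integral equals $(-1)^i+o(1)$. By Theorem~\ref{general1}, the laws of $S_n/\sqrt n$ have the two different limit points $N(0,3+\kappa_4\pm2\kappa_3)$.
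\end{example}

\begin{example}\label{fourth}
Let $\varepsilon_0$ be any symmetric variable with $\E\varepsilon_0^4=\infty$. Choose $1=x_0<x_1<\cdots$ with $\E[\varepsilon_0^4;x_{i-1}<|\varepsilon_0|\leq x_i]\geq16^i$. Let $\varphi$ consist of finite blocks, where the entries of the $i$-th block have modulus at most $1/x_i$ and sum of squares $4^{-i}$. As in Example~\ref{signs}, the signs can be chosen so that $\gamma\in\ell^2$. The function $F=\cos$ has rank two.

Up to its mean, the term $J=\{j\}$ in the Hoeffding decomposition of $S_n$ is $-T_{n,j}$, where
\begin{align*}
T_{n,j}=\sum_{t=1}^nw_{t-j}\big(1-\cos(\varphi(t-j)\varepsilon_j)\big),\qquad w_k=\prod_{l\neq k}\E\cos(\varphi(l)\varepsilon_0).
\end{align*}
The $w_k$ are bounded away from zero and the means $\E T_{n,j}$ are bounded. On the event $x_{i-1}<|\varepsilon_0|\leq x_i$ we have $\sum_k(1-\cos(\varphi(k)\varepsilon_0))\geq4^{-i}\varepsilon_0^2/4$, so this sum has infinite second moment. By monotone convergence, $\Var(T_{n,j})\to\infty$ uniformly in $n/3\leq j\leq2n/3$, and therefore $\Var(S_n)/n\to\infty$. Thus Theorem~\ref{main1} fails for every symmetric noise without a fourth moment. The underlying effect of large innovations was found by Surgailis \cite{Sur04}.
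\end{example}

\section{Proofs}\label{proofs}

Fix $t\in\Z$ and $u\in[0,1]$. Construct $Y'$ from $Y$ by keeping each cell with probability $u$ and otherwise replacing it by an independent copy, independently over the cells. The contribution of cell $j$ to $(Y_0,Y_t')$ has law
\begin{align*}
\pi_j^u=u\pi_j^1+(1-u)\pi_j^0,
\end{align*}
where $\pi_j^1$ is the law of $(\xi_j(-j),\xi_j(t-j))$ on $\R^{2d}$ and $\pi_j^0$ is the product of its two marginals. For a finite set $A\subset\Z$, let $\Pi_A$ be the convolution of the measures $\pi_j^u$, $j\notin A$. The first lemma is the only place where the conditions on the noise and the kernel in (\ref{rough}) are used. We put $r=q/2\geq2$.

\begin{lemma}\label{density}
Assume (\ref{rough}) and let $K\in\mathbb N$. There are $t_0$ and $C$ such that, for $|t|\geq t_0$, $u\in[0,1]$ and $|A|\leq K$, the measure $\Pi_A$ has a density $\rho$ of class $C^K$ with
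\begin{align}\label{densitybound}
\sum_Q(1+|x_Q|)^r\sup_Q|\partial^\alpha\rho|\leq C,\qquad|\alpha|\leq K.
\end{align}
Here $Q$ runs through the unit lattice cubes and $x_Q$ is the center of $Q$. The same bound holds for the first marginal of $\Pi_A$, which depends neither on $t$ nor on $u$.
\end{lemma}

\begin{proof}
Let $\lambda$ be counting measure in the case (\ref{DMA}) and Lebesgue measure in the case (\ref{CMA}). Let $e^{-\chi(y)}$ be the modulus of the characteristic function of the noise, so that $\chi\geq0$ and $\chi(y)\geq\delta\log|y|-C$. Fix $\Lambda>K+1$. For each unit vector $\theta_0$ there are $c,R>0$ such that
\begin{align*}
\lambda\{|s|\leq R:\ |\varphi(s)|\leq R,\ |\theta_0\cdot\varphi(s)|\geq3c\}\geq\Lambda.
\end{align*}
On this set $|\theta\cdot\varphi|\geq2c$ whenever $|\theta-\theta_0|\leq c/R$. By compactness we can therefore choose $c$ and $R$ such that $\lambda\{|s|\leq R:|\theta\cdot\varphi(s)|\geq2c|\theta|\}\geq\Lambda$ for all $\theta$. Since $\varphi$ is square integrable, $\lambda\{|s|\leq R:|\varphi(s\pm t)|>c\}\leq1$ for large $|t|$.

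Condition on which cells are kept. At $(\theta,\theta')$, the characteristic function of $\Pi_A$ then has modulus $\exp\{-\int\Xi\,d\lambda\}$. The integral excludes the cells in $A$, and $\Xi(s)$ equals
\begin{align*}
\chi\big(\theta\cdot\varphi(s)+\theta'\cdot\varphi(s+t)\big)\qquad\text{or}\qquad\chi\big(\theta\cdot\varphi(s)\big)+\chi\big(\theta'\cdot\varphi(s+t)\big),
\end{align*}
according as the cell containing $-s$ is kept or not. If $|\theta|\geq|\theta'|$, then $\Xi\geq\delta\log(c|\theta|)-C$ on a set of measure at least $\Lambda-K-1$. The case $|\theta'|\geq|\theta|$ is symmetric. As $\Lambda$ is arbitrary, for any given $l$ we can choose $t_0$ so that $\rho$ exists and has uniformly bounded derivatives up to order $l$.

Comparing $\rho$ with its Taylor polynomial on a subcube of $Q$ with side $h\leq1$, we get
\begin{align*}
\sup_Q|\partial^\alpha\rho|\leq C\big(h^{-|\alpha|-2d}\,\Pi_A(Q)+h^{l-|\alpha|}\big).
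\end{align*}
Take $h=\Pi_A(Q)^{1/(l+2d)}$. Given $\epsilon>0$, it follows for large $l$ that $\sup_Q|\partial^\alpha\rho|\leq C\Pi_A(Q)^{1-\epsilon}$. By H\"older's inequality, the sum in (\ref{densitybound}) is at most
\begin{align*}
C\Big(\sum_Q(1+|x_Q|)^q\,\Pi_A(Q)\Big)^{1-\epsilon}\Big(\sum_Q(1+|x_Q|)^{-q(1/2-\epsilon)/\epsilon}\Big)^\epsilon.
\end{align*}
This is bounded if $\epsilon$ is small, because the $q$-th moments of $\Pi_A$ are bounded. The last assertion follows by integrating out the second variable.
\end{proof}

We next show that $h_k$ and $p_k$ differ by a term with short memory.

\begin{lemma}\label{low}
Let $F$ be admissible and $k\geq1$. Let $g$ be either $g_k:=h_k-p_k$ or its off-diagonal part, and let $g^{(R)}$ be the restriction of $g$ to $\bj\in[-R,R]^k$. Then
\begin{align*}
\sup_n\frac{\|[g]_n\|^2}n<\infty\qquad\text{and}\qquad\lim_{R\to\infty}\sup_n\frac{\|[g-g^{(R)}]_n\|^2}n=0.
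\end{align*}
\end{lemma}

\begin{proof}
For finite $J$ put $F_J(y)=\E F(y+\sum_{j\notin J}\xi_j(-j))$, so that $F_\emptyset=F_\infty$. For every $l$,
\begin{align}\label{growth}
|\nabla^lF_J(y)|\leq C(1+|y|)^r,\qquad|J|\leq k.
\end{align}
This is clear under (\ref{smooth}). Under (\ref{rough}) it follows from Lemma~\ref{density} by moving the derivatives to the density and summing over unit cubes.

Let $J=\{j_1,\dots,j_k\}$ have $k$ elements and set $y_i=\xi_{j_i}(-j_i)$. Write $\mathsf d_yw=w(\cdot+y)-w$. The projection $\prod_{j\in J}(I-\E_j)$ annihilates every function which does not involve all the $y_i$. Hence the term of $F(Y_0)$ indexed by $J$ is the image under this projection of $\mathsf d_{y_1}\cdots\mathsf d_{y_k}F_J(0)$. We claim that
\begin{align}\label{taylor}
\big|\mathsf d_{y_1}\cdots\mathsf d_{y_k}F_J(0)-\nabla^kF_J(0)[y_1,\dots,y_k]\big|\leq C\sum_i\big(|y_i|^2+|y_i|^r\big)\prod_{l\neq i}\big(|y_l|+|y_l|^r\big).
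\end{align}
If all $|y_i|\leq1$, this is Taylor's formula. Otherwise, express the differences with $|y_i|\leq1$ through derivatives and expand the others. By (\ref{growth}), both terms on the left are then bounded by $C\prod_{|y_i|\leq1}|y_i|\prod_{|y_i|>1}|y_i|^r$, which proves (\ref{taylor}).

Moreover, $c_k=\E\nabla^kF_J(y_1+\cdots+y_k)$, and (\ref{growth}) gives $|\nabla^kF_J(y)-\nabla^kF_J(0)|\leq C(|y|+|y|^r)$. Thus $|c_k-\nabla^kF_J(0)|\leq C\sum_i\psi_{-j_i}$. The projection is a contraction in $L^2(\mathbb P)$ and fixes $c_k[y_1,\dots,y_k]$. Using independence, (\ref{envelope}) and $2r=q$, we obtain $\|g(\bj)\|\leq C\bar g(\bj)$, where
\begin{align*}
\bar g(\bj)=\prod_l\psi_{-j_l}\times\begin{cases}\sum_i\psi_{-j_i}&\text{if the indices are distinct},\\1&\text{otherwise}.\end{cases}
\end{align*}
(In the second case $g(\bj)$ is $-p_k(\bj)$ or zero.) Multiplying out gives
\begin{align*}
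\sum_{\bj}\bar g(\bj)\bar g^t(\bj)\leq C\sum_j\beta_j^2+C\Big(\sum_j\beta_j\tau_j\Big)^2\leq C\varrho(t)^2,
\end{align*}
which is summable in $t$. Since $\|[f]_n\|^2\leq n\sum_t\sum_{\bj}\|f(\bj)\|\,\|f^t(\bj)\|$ for every $f$, the first assertion follows. The second follows by dominated convergence.
\end{proof}

The following estimate is the core of the paper. Put $a_k(t)=k!\langle h_k,h_k^t\rangle$, which is the covariance of the terms of order $k$ in $F(Y_0)$ and $F(Y_t)$.

\begin{lemma}\label{high}
Let $F$ be admissible and $m\geq1$. There is an $M\geq m$ such that
\begin{align*}
\Big|\sum_{k\geq M}u^ka_k(t)\Big|\leq C\big(|\gamma(t)|+\varrho(t)\big)^m,\qquad t\in\Z,\ u\in[0,1].
\end{align*}
\end{lemma}

\begin{proof}
Write $e=|\gamma(t)|+\varrho(t)$. This quantity is positive and bounded in $t$. The left-hand side is at most $\Var F(Y_0)$, so it suffices to consider large $|t|$. For now, let $M$ be arbitrary.

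\emph{Step 1: estimates for one cell.} Let $Q_j$, $D_j$ and $P_A$ be the commuting operators $w\mapsto\int w(\cdot+y)\,\pi(dy)$ on functions on $\R^{2d}$, where $\pi$ is $\pi_j^u$, $\pi_j^1-\pi_j^0$ and $\Pi_A$, respectively. Writing the variable as $(x,x')$, set
\begin{align*}
\mathcal L_j=\sum_{a,b=1}^d\E\big[\xi_j(-j)_a\,\xi_j(t-j)_b\big]\,\partial_{x_a}\partial_{x_b'}.
\end{align*}
The coefficient matrices of the $\mathcal L_j$ are bounded by $\beta_j$, and they sum to $\gamma(t)$. With $|w|_l=\max_{|\alpha|\leq l}\sup|\partial^\alpha w|$, we have
\begin{align}\label{onecell}
\begin{gathered}
|D_jw|_l+|\mathcal L_jw|_l\leq C\beta_j|w|_{l+2},\qquad|(I-Q_j)w|_l\leq C\tau_j|w|_{l+1},\\
|(D_j-\mathcal L_j)w|_l\leq C\beta_j\tau_j|w|_{l+3}.
\end{gathered}
\end{align}
Indeed, both marginals of $\pi_j^1-\pi_j^0$ vanish. So $D_jw$ is the integral of
\begin{align*}
w(x+y,x'+y')-w(x+y,x')-w(x,x'+y')+w(x,x')
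\end{align*}
against this signed measure. The integrand is at most $C|y||y'||w|_2$, and it differs from $y^T(\nabla_x\nabla_{x'}w)y'$ by at most $C|y||y'|(|y|+|y'|)|w|_3$. Now use (\ref{envelope}) and the fact that the cells are centered. The bound for $I-Q_j$ is the mean value theorem.

\emph{Step 2: cancellation between cells.} Let $\Psi$ be a bounded measurable function on $\R^{2d}$ with $\|\Psi\|_*:=\sup_{|A|\leq M}|P_A\Psi|_{3M}<\infty$. Define
\begin{align*}
B_k^A=\sum_{|J|=k,\ J\cap A=\emptyset}\Big(\prod_{j\in J}D_j\Big)P_{A\cup J}\Psi,\qquad B_{-1}^A=0.
\end{align*}
We claim that
\begin{align}\label{claim}
|B_k^A|_l\leq Ce^k\|\Psi\|_*\qquad\text{if }|A|+k\leq M\text{ and }l+3k\leq3M.
\end{align}
In this range the series converges absolutely in $|\cdot|_l$, by (\ref{onecell}) and $\sum_j\beta_j<\infty$. The claim is trivial for $k=0$. For $k\geq1$ and $j\notin A$, write $Aj=A\cup\{j\}$. Counting each set $J$ once for each of its elements, and separating the sets according to whether they contain $j$, we find
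\begin{align*}
kB_k^A=\sum_{j\notin A}D_jB_{k-1}^{Aj}\qquad\text{and}\qquad B_{k-1}^A=Q_jB_{k-1}^{Aj}+D_jB_{k-2}^{Aj}.
\end{align*}
Together these identities give
\begin{align*}
kB_k^A=\Big(\sum_{j\notin A}\mathcal L_j\Big)B_{k-1}^A+\sum_{j\notin A}\big(D_j-\mathcal L_j+\mathcal L_j(I-Q_j)\big)B_{k-1}^{Aj}-\sum_{j\notin A}\mathcal L_jD_jB_{k-2}^{Aj}.
\end{align*}
In the first term the function does not depend on $j$, so the coefficients can be summed before absolute values are taken. Their sum is at most $|\gamma(t)|+M\max_j\beta_j\leq Ce$. By (\ref{onecell}) and the induction hypothesis, the three terms are bounded in $|\cdot|_l$ by $C\|\Psi\|_*$ times
\begin{align*}
e\cdot e^{k-1},\qquad e^{k-1}\sum_j\beta_j\tau_j\qquad\text{and}\qquad e^{k-2}\sum_j\beta_j^2,
\end{align*}
respectively. In view of (\ref{rho}), this proves (\ref{claim}).

\emph{Step 3: bounded functions.} Let $F$ be any bounded measurable function, define $a_k(t)$ accordingly, and take $\Psi(x,x')=F(x)F(x')$. Let $a_J$ be the expected product of the terms indexed by $J$ in $F(Y_0)$ and $F(Y_t)$, so that $\sum_J|a_J|<\infty$. If cell $j$ is kept with probability $u_j$, then
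\begin{align*}
\E[F(Y_0)F(Y_t')]=\sum_Ja_J\prod_{j\in J}u_j.
\end{align*}
Take the difference between $u_j=1$ and $u_j=0$ for each $j\in J$, and put the other $u_j$ equal to $u$. This shows that
\begin{align*}
\Big(\prod_{j\in J}D_j\Big)P_J\Psi(0)=\sum_{J'\supseteq J}u^{|J'\setminus J|}a_{J'}.
\end{align*}
Summing over $|J|=M$, we see that for $u<1$ the $M$-th derivative of $\sum_{k\geq1}u^ka_k(t)$ equals $M!\,B_M^\emptyset(0)$. Taylor's formula at $u=0$, continuity at $u=1$ and (\ref{claim}) yield
\begin{align}\label{bounded}
\Big|\sum_{k\geq M}u^ka_k(t)\Big|\leq Ce^M\sup_{u'\in[0,1]}\|\Psi\|_*,
\end{align}
where on the right the norm is computed with $u'$ in place of $u$.

\emph{Step 4: admissible functions.} Under (\ref{smooth}), take $M>\max\{m,r\}$. The polynomial part of $F$ has no terms of order $k\geq M$, and (\ref{bounded}) applies to the bounded part, with $\|\Psi\|_*\leq|\Psi|_{3M}$.

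Under (\ref{rough}), Lemma~\ref{density} gives $\|\Psi\|_*\leq C\sup|\Psi|$ for large $|t|$. Split $F$ into $F1_{\{|F|\leq v\}}$ and $F1_{\{|F|>v\}}$. The second part has norm at most $Cv^{-\delta/2}$ in $L^2$ of the law of $Y_0$. Apply (\ref{bounded}) to the first part, and the Cauchy--Schwarz inequality to the terms involving the second. This gives
\begin{align*}
\Big|\sum_{k\geq M}u^ka_k(t)\Big|\leq C\big(e^Mv^2+v^{-\delta/2}\big).
\end{align*}
With $v=e^{-M/4}$ the right-hand side is $C(e^{M/2}+e^{M\delta/8})$, which is at most $Ce^m$ when $M$ is large.
\end{proof}

It remains to handle finitely many orders. For symmetric $f\in\HH^{\otimes k}$ and $0\leq a\leq k$, set
\begin{align*}
\Theta_a(f)=\int\Big(\int f^2\,d\mu^{k-a}\Big)^2d\mu^a.
\end{align*}
Then $\Theta_a^{1/4}$ is a norm which is monotone in $|f|$. The next lemma is a variant of the invariance principle in \cite{Rot,MOO}. The moment bound in its proof is of the type given in \cite{GLZ}.

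\begin{lemma}\label{lindeberg}
Let $f_k\in\HH^{\otimes k}$, $1\leq k\leq K$, be symmetric and off-diagonal. Then
\begin{align*}
\Big|\E e^{i\sum_kU_k(f_k)}-\E e^{i\sum_kI_k(f_k)}\Big|\leq C_K\Big(\sum_k\|f_k\|^2\Big)^{1/2}\Big(\sum_k\sum_{a=1}^k\Theta_a(f_k)\Big)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
We may restrict the $f_k$ to finitely many cells, and then take conditional expectations with respect to a finite partition of the space of each cell. These operations approximate $f_k$ in $L^2$ and do not increase the right-hand side. So we may assume that the $f_k$ are finite sums of tensor products of bounded functions.

We first show that every hybrid $V$ of $U_k(f)$ satisfies
\begin{align}\label{moment}
\E V^4\leq C\sum_{a=0}^k\Theta_a(f).
\end{align}
Assign the cells independently and uniformly to $k$ classes. Then $V$ is $k^k$ times the average, over the assignments, of the sum in which $j_i$ is restricted to the $i$-th class. By Jensen's inequality it suffices to bound such a restricted sum. We do this by induction on $k$, allowing $f$ to be non-symmetric and to take values in a Hilbert space $\mathcal K$. The bound is then the sum, over all subsets of the $k$ variables, of the mixed norms analogous to $\Theta_a$.

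Given the cells in the first $k-1$ classes, the restricted sum is a sum of independent centered variables $V_j$. Here $V_j$ is either $v(j,\xi_j)$ or a Gaussian variable with the same covariance, and $v(z)$ is the restricted sum of order $k-1$ associated with $f(\cdot,z)$. Conditionally,
\begin{align*}
\E\Big\|\sum_jV_j\Big\|^4\leq3\Big(\sum_j\E\|V_j\|^2\Big)^2+\sum_j\E\|V_j\|^4\leq3\Big(\int\|v\|^2d\mu\Big)^2+3\int\|v\|^4d\mu.
\end{align*}
Apply the induction hypothesis to the first term with values in $L^2(\mu;\mathcal K)$, and to the second term for each fixed $z$. This proves (\ref{moment}).

Now replace the cells by Gaussian ones, one at a time. Let $T_j$ be the sum of the terms which involve cell $j$, just before or just after its replacement. Given the other cells, the two versions are centered and have the same variance. By Taylor's formula, the left-hand side in the lemma is bounded by two sums of the form
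\begin{align*}
\sum_j\E|T_j|^3\leq\Big(\sum_j\E T_j^2\Big)^{1/2}\Big(\sum_j\E T_j^4\Big)^{1/2}.
\end{align*}
Clearly $\sum_j\E T_j^2\leq C\sum_k\|f_k\|^2$. Let $f_{k,j}$ be the restriction of $f_k$ to the tuples containing $j$. Since $\sum_jf_{k,j}^2=kf_k^2$, we have $\sum_j\Theta_a(f_{k,j})\leq k^2\Theta_a(f_k)$ for $a\geq1$. Jensen's inequality gives $\sum_j\Theta_0(f_{k,j})\leq k^2\Theta_1(f_k)$. An application of (\ref{moment}) to the $f_{k,j}$ completes the proof.
\end{proof}

\begin{lemma}\label{invariance}
Let $F$ be admissible and let $b_n^2\geq n$. If $\|[p_k]_n\|=O(b_n)$ for $1\leq k\leq K$, then
\begin{align*}
b_n^{-1}\sum_{k\leq K}U_k([h_k]_n)\merges b_n^{-1}\sum_{k\leq K}I_k([h_k]_n).
\end{align*}
\end{lemma}

\begin{proof}
By Lemma~\ref{low}, both sides have bounded variance. Write $h_k=p_k^\circ+g_k^\circ$, where $^\circ$ denotes the off-diagonal part. If $f$ is supported by $[-R,R]^k$, then $\|[f]_n\|^2\leq(4R+1)n\|f\|^2$. Hence, by Lemma~\ref{low}, for each $\epsilon>0$ there is a bounded, symmetric and off-diagonal $\tilde g_k\in\HH^{\otimes k}$, supported by finitely many $\bj$, with $\|[g_k^\circ-\tilde g_k]_n\|\leq\epsilon\sqrt n$ for all $n$. It is therefore enough to prove the lemma with $p_k^\circ+\tilde g_k$ in place of $h_k$. For $a\geq1$ we have $\Theta_a([\tilde g_k]_n)=O(n)$. In view of Lemma~\ref{lindeberg}, it remains to show that
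\begin{align}\label{influence}
\Theta_a([p_k]_n)=o(b_n^4),\qquad1\leq a\leq k.
\end{align}

Let $a\geq2$, and put $v(j_1,\dots,j_a)=\sum_{t=1}^n\prod_{i\leq a}\psi_{t-j_i}$. Minkowski's inequality and (\ref{envelope}) give $\Theta_a([p_k]_n)\leq C\sum v^4$, where the sum is over $j_1,\dots,j_a$. The function $v$ is bounded by the Cauchy--Schwarz inequality, and
\begin{align*}
\sum v^2=\sum_{s,t=1}^n\Big(\sum_j\psi_{s-j}\psi_{t-j}\Big)^a=o(n^2).
\end{align*}
This proves (\ref{influence}) for $a\geq2$.

For $a=1$, let $\Lambda_jx=[p_k]_n((j,x),\cdot)\in\HH^{\otimes(k-1)}$. This is linear in $x$, and
\begin{align*}
\|\Lambda_jx\|\leq C\sum_{t=1}^n|x(t-j)|,\quad\|[p_k]_n\|^2=\sum_j\E\|\Lambda_j\xi_0\|^2,\quad\Theta_1([p_k]_n)=\sum_j\E\|\Lambda_j\xi_0\|^4.
\end{align*}
Split $\xi_0=\xi'+\xi''$, where $\xi'$ retains the coordinates $\xi_0(l)$ with $|l|\leq N$. Then $\sum_j\E\|\Lambda_j\xi'\|^i=O(n)$ for $i=2,4$, and consequently $\sum_j\E\|\Lambda_j\xi''\|^2=O(b_n^2)$. The variable $\Lambda_j\xi''$ has the form $\lambda_j\varepsilon_0$ or $\int_{-1}^0\lambda_j(s)\,dL_s$, with $\lambda_j$ deterministic. By (\ref{envelope}), and since $\psi\in\ell^2$,
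\begin{align*}
\|\lambda_j\|\leq C\sum_{t=1}^n\psi_{t-j}=o(\sqrt n)
\end{align*}
uniformly in $j$ and $s$. The formula for fourth moments of L\'evy integrals \cite[Lemma~4.1]{NP} gives $\E\|\int\lambda_j\,dL\|^4\leq C(\int\|\lambda_j\|^2)^2+C\int\|\lambda_j\|^4$. In both models it follows that $\E\|\Lambda_j\xi''\|^4\leq o(n)\,\E\|\Lambda_j\xi''\|^2$, uniformly in $j$. Thus $\Theta_1([p_k]_n)=O(n)+o(n)b_n^2=o(b_n^4)$.
\end{proof}

We can now prove the results of Section~\ref{results}. Let $V_k(n)=k!\|[h_k]_n\|^2=\sum_{s,t=1}^na_k(t-s)$, so that $\Var(S_n)=\sum_kV_k(n)$.

\begin{proof}[Proof of Theorem~\ref{general1}]
Take $M$ from Lemma~\ref{high}. As $m\geq2$ and $\varrho\in\ell^2$, the bound in that lemma is summable in $t$. By dominated convergence,
\begin{align*}
\omega(u):=\sum_t\Big|\sum_{k\geq M}(1-u^k)a_k(t)\Big|\to0\qquad\text{as }u\uparrow1.
\end{align*}
The $V_k(n)$ are non-negative, so for $K\geq M$,
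\begin{align*}
(1-u^K)\sum_{k>K}V_k(n)\leq\sum_{k\geq M}(1-u^k)V_k(n)\leq n\,\omega(u).
\end{align*}
Letting first $K\to\infty$ and then $u\uparrow1$, we obtain
\begin{align}\label{tail}
\lim_{K\to\infty}\sup_n\frac1n\sum_{k>K}V_k(n)=0.
\end{align}

For $k\geq2$, either $p_k=0$ or $k\geq m$, and so $\|[p_k]_n\|=O(\sqrt n)$. By Lemma~\ref{low}, $\|[p_1]_n\|\leq s_n+C\sqrt n=O(b_n)$. Hence Lemma~\ref{invariance} applies for every $K$. We next check that
\begin{align}\label{contraction}
\big\|[h_k]_n\otimes_a[h_k]_n\big\|=o(n),\qquad1\leq a<k.
\end{align}
By the triangle inequality for the Schatten norm, $p_k$ and $g_k$ can be treated separately. For $p_k$ with $k\geq m$ we use the standard Gaussian estimate (cf.\ \cite[Chapter~7]{NoP}). With all $t_i$ in $\{1,\dots,n\}$,
\begin{align*}
\big\|[p_k]_n\otimes_a[p_k]_n\big\|^2&\leq C\sum_{t_1,\dots,t_4}|\gamma(t_1-t_2)|^a|\gamma(t_1-t_3)|^{k-a}|\gamma(t_3-t_4)|^a|\gamma(t_2-t_4)|^{k-a}\\
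&\leq Cn\sum_{|t|<n}|\gamma(t)|^a\sum_{|t|<n}|\gamma(t)|^{k-a}=o(n^2).
\end{align*}
Here we summed over $t_1$ by H\"older's inequality, and then used that $\gamma\in\ell^k$ implies $\sum_{|t|<n}|\gamma(t)|^a=o(n^{1-a/k})$ for $a<k$. For $g_k^{(R)}$, the corresponding term indexed by $t_1,\dots,t_4$ vanishes unless all the $t_i$ lie within a bounded distance of each other. The squared contraction norm is therefore $O(n)$. By Lemma~\ref{low}, the Schatten norm of $[g_k-g_k^{(R)}]_n/\sqrt n$ is uniformly small for large $R$, and (\ref{contraction}) follows.

Every subsequence has a further subsequence along which $V_k(n)/b_n^2\to\sigma_k^2$ for all $k$. By (\ref{tail}), $s_n^2/b_n^2\to\sum_k\sigma_k^2$ along it. Lemma~\ref{invariance}, (\ref{contraction}) and the fourth moment theorem show that the first $K$ terms of $S_n/b_n$ in (\ref{decomp}) converge in distribution to $N(0,\sum_{k\leq K}\sigma_k^2)$. Letting $K\to\infty$ and using (\ref{tail}) once more, we get the first assertion.

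Finally, let $c_1=0$. For $f=p_k+g_k^{(R)}$, the sequence $\langle f,f^t\rangle$ is absolutely summable. This is clear if $p_k=0$. Otherwise $k\geq m\geq2$, so that $\langle p_k,p_k^t\rangle$ is summable, and so is
\begin{align*}
|\langle g_k^{(R)},p_k^t\rangle|\leq C\sum_{\bj\in[-R,R]^k}\prod_i\psi_{t-j_i}.
\end{align*}
Thus $\|[f]_n\|^2/n$ converges. By Lemma~\ref{low} so does $V_k(n)/n$, and by (\ref{tail}) so does $s_n^2/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general2}]
Put $r_n=n\sum_{|t|<n}|\gamma(t)|^m$. Since $\gamma(0)\neq0$, we have $n\leq Cr_n=o(b_n^2)$. Take $M$ from Lemma~\ref{high}. That lemma and $\varrho\in\ell^m$ give $\sum_{k\geq M}V_k(n)\leq Cr_n$. For $m\leq k<M$, Lemma~\ref{low} gives $V_k(n)\leq C\|[p_k]_n\|^2+Cn\leq Cr_n$. So the terms of order $k\geq m$ in $S_n$ have total variance $o(b_n^2)$.

For $k<m$ we have $\|[p_k]_n\|\leq b_n$ by orthogonality, and $\|[h_k]_n-[p_k]_n\|=O(\sqrt n)=o(b_n)$ by Lemma~\ref{low}. This proves the statement about the variance. Lemma~\ref{invariance} with $K=m-1$ gives
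\begin{align*}
\frac{S_n}{b_n}\merges\frac1{b_n}\sum_{k<m}I_k([h_k]_n)\merges\frac{S_n^G}{b_n}.\tag*{\qedhere}
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and \ref{main2}]
Theorem~\ref{main1} is the case $d=1$, $c_1=0$ of Theorem~\ref{general1}.

In the setting of Theorem~\ref{main2}, $b_n$ is the standard deviation of $(c_m/m!)\sum_{t\leq n}H_m(G_t)$. Stationarity and the triangle inequality give $b_{2n}\leq2b_n$. Since $\gamma^m\geq0$,
\begin{align*}
4b_n^2\geq b_{2n}^2\geq\frac{c_m^2}{m!}\,n\sum_{|t|<n}\gamma(t)^m,
\end{align*}
and hence $b_n^2/n\to\infty$. As $\gamma(t)\to0$ and $\sum_t\gamma(t)^m=\infty$, we also have $\sum_{|t|<n}|\gamma(t)|^{m+1}=o(\sum_{|t|<n}\gamma(t)^m)$. Therefore (\ref{dominance}) holds with $m+1$ in place of $m$, and Theorem~\ref{general2} gives the result.
\end{proof}

\end{document}
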